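\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Scal}{{\rm Scal}^W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Special holonomy and twistor spinors\\ on closed CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed strictly pseudoconvex CR manifolds of dimension $2m+1\geq5$ whose restricted CR holonomy is smaller than $SU(m+1,1)$. They are spherical, or transversally Calabi-Yau, or products of a negative and a positive K\"ahler-Einstein factor, where a round positive factor may collapse along a CR submanifold. We then determine all closed CR manifolds carrying a solution of the CR invariant twistor equation, with no assumption on torsion or curvature. This yields the limiting manifolds of the scalar curvature estimate for the Kohn-Dirac operator.
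\end{abstract}

\section{Introduction}
This paper deals with twistor spinors on closed strictly pseudoconvex CR manifolds and with the holonomy of their canonical Cartan connection. Let $M$ be such a manifold, of dimension $2m+1\geq5$. If the contact distribution $H(M)$ is spin, every contact form $\theta$ defines a Kohn-Dirac operator $D_\theta$. For even $m$, the eigenvalues of $D_\theta^2$ on the middle component $\Sigma_{\frac m2}(H(M))$ of the spinor bundle satisfy
\begin{equation}\label{eq:estimate}
\lambda\geq\frac{m+2}{4(m+1)}\inf_M\Scal .
\end{equation}
For positive Webster scalar curvature $\Scal$, equality occurs exactly when $\Scal$ is constant and there is a CR twistor spinor \cite{L18,HL}. Our aim is to find all closed CR manifolds with such a spinor. We obtain them from a classification of closed CR manifolds with special holonomy.\\

In Riemannian geometry, the corresponding problems were solved by A. Lichnerowicz, who reduced twistor spinors on closed manifolds to Killing spinors (see \cite{BFGK}), and by C. B\"ar \cite{Baer}, who passed to the holonomy of the cone. In K\"ahler geometry, A. Moroianu \cite{Mor1,Mor2} found the limiting manifolds of Kirchberg's inequalities, and M. Pilca \cite{Pilca} classified twistor spinors for constant scalar curvature. The closest CR result is due to G. Habib and F. Leitner \cite{HL}. Assuming vanishing torsion and constant scalar curvature, they show that a twistor spinor in the middle dimension allows at most two Webster Ricci eigenvalues. They also construct an example from two Einstein-Sasaki manifolds of equal dimension and opposite sign. This is a necessary condition only, and we shall see that some limiting manifolds admit no torsion-free contact form at all.\\

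The holonomy of the Cartan connection of $M$ lies in $SU(m+1,1)$ and agrees locally with the conformal holonomy of the Fefferman space \cite{CG}. Much is known about its reductions on open dense sets. The local splitting theorem for conformal holonomy goes back to S. Armstrong \cite{Arm} and F. Leitner \cite{L05}, the irreducible Lorentzian groups are determined in \cite{DL,ADL}, and singular sets of reductions are treated in general in \cite{CGH}. For the relation between Fefferman spaces, twistor spinors and Einstein metrics, see \cite{Baum,L07}. In Riemannian signature, closed manifolds with decomposable conformal holonomy were classified by Armstrong and Leitner \cite{AL}. Their collapsing sphere products are the model for our collapsed products. The present paper supplies the global theory in the CR case.\\

The answer is as follows. Take a Sasakian manifold $L_1$ of dimension $2a+1$ which is transversally Einstein with negative constant, and an Einstein-Sasaki manifold $L_2$ of dimension $2b-1$, where $a+b=m+1$. Quotients of $L_1\times L_2$ by the difference of the Reeb flows are CR manifolds, which we call products. If $L_2$ is a round sphere, it may shrink to a point at the infinity of $L_1$, and we speak of a collapsed product. Theorem \ref{thm:holonomy} states that a closed CR manifold has restricted holonomy $SU(m+1,1)$ unless it is spherical, transversally Calabi-Yau, or a possibly collapsed product. Theorem \ref{thm:twistor} gives a necessary and sufficient condition for the existence of CR invariant twistor spinors of each type, for even and odd $m$, and describes these spinors. By Corollary \ref{cor:limit}, the limiting manifolds of \eqref{eq:estimate} are possibly collapsed products with $b\geq\frac m2+1$, whose positive factor is round or $3$-Sasakian. The negative factor and the closed quotient vary in large families. We do not attempt to list the spherical manifolds or the K\"ahler-Einstein factors. For spinors outside the middle dimension, the twistor equation of \cite{HL} is not CR invariant, and we treat it only in the limiting case (Corollary \ref{cor:other}).\\

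The plan of the paper is the following. Section \ref{sec:review} collects what we need from tractor calculus. In Section \ref{sec:spinors} we identify twistor spinors with parallel tractor forms and analyse their stabilizers. Section \ref{sec:split} treats parallel splittings of the tractor bundle, and Section \ref{sec:null} parallel null lines. The main point there is to exclude non-flat manifolds on which the Calabi-Yau structure is defined only up to scale. The classification theorems are proved in Section \ref{sec:class}, and Section \ref{sec:examples} contains examples.

\section{Review on CR manifolds and tractor calculus}\label{sec:review}
We fix notation and recall some facts from \cite{GG,CG,CS}. Throughout, $M$ is a connected, orientable, strictly pseudoconvex CR manifold of dimension $2m+1\geq5$.\\

A positive contact form $\theta$ has Reeb field $T$, Levi metric $g_\theta=\frac12d\theta(\cdot,J\cdot)$ and Webster metric $g_\theta+\theta^2$. We write $d\theta=ih_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$. The torsion and Ricci tensor of the Tanaka-Webster connection are denoted by $A_{\alpha\beta}$ and $R_{\alpha\bar\beta}$, and $R=\frac14\Scal$ is the trace of the latter. The unit sphere has $R_{\alpha\bar\beta}=(m+1)h_{\alpha\bar\beta}$. If $A=0$, the structure is Sasakian and $R_{\alpha\bar\beta}$ is the Ricci tensor of the transverse K\"ahler metric. We call $\theta$ {\it Calabi-Yau} if $A_{\alpha\beta}=0$ and $R_{\alpha\bar\beta}=0$.

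Let $K$ be the canonical bundle and $\E(1,0)$ a local $(m+2)$-th root of $K^{-1}$, with powers $\E(w,0)$. The tractor bundle $V$ has complex rank $m+2$, a Hermitian product $\la\cdot,\cdot\ra$ of signature $(m+1,1)$, a null subbundle $V^1=\E(-1,0)$ and a connection $\nabla$ with curvature $\kappa$. The connection preserves the product and a complex volume form. We set $g={\rm Re}\la\cdot,\cdot\ra$ and use three properties.
\begin{enumerate}
\item[(T1)] Let $X$ be a nowhere vanishing local section of $V^1$. Then $v\mapsto\nabla_vX$ induces an isomorphism of $TM$ onto $\{w\,|\,g(w,X)=0\}/V^1$, which maps $H(M)$ complex linearly onto $X^\perp/V^1$. The form $\theta_X={\rm Im}\la\nabla X,X\ra$ is a positive contact form, and $d\theta_X(v,v')=2\,{\rm Im}\la\nabla_{v'}X,\nabla_vX\ra$.
\item[(T2)] We have $\kappa X=0$, ${\rm tr}_\C\kappa=0$ and $h^{\alpha\bar\beta}\kappa_{\alpha\bar\beta}=0$. The curvature vanishes if and only if $M$ is spherical.
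\item[(T3)] A contact form determines weighted frames $X,W_\alpha,Y$ of $V$ whose only non-zero products are $\la X,Y\ra=1$ and $\la W_\alpha,W_\beta\ra=h_{\alpha\bar\beta}$. Coupling $\nabla$ with the Tanaka-Webster connection, one has
\begin{align*}
\nabla_\beta X&=W_\beta,&\nabla_{\bar\beta}X&=0,\\
\nabla_\beta W_\alpha&=-iA_{\alpha\beta}X,&\nabla_{\bar\beta}W_\alpha&=-h_{\alpha\bar\beta}Y-P_{\alpha\bar\beta}X,\\
\nabla_\beta Y&=P_\beta{}^\alpha W_\alpha-U_\beta X,&\nabla_{\bar\beta}Y&=-iA_{\bar\beta}{}^\alpha W_\alpha+U_{\bar\beta}X .
\end{align*}
Here $P_{\alpha\bar\beta}=\frac1{m+2}\big(R_{\alpha\bar\beta}-\frac{R}{2(m+1)}h_{\alpha\bar\beta}\big)$, and $U_\beta$ vanishes if $A=0$ and $R$ is constant.
\end{enumerate}
By the last identity in (T2), a subbundle preserved by all derivatives along $H(M)$ is parallel.

Changing the local root multiplies $V$ by a root of unity. Hence parallel complex subbundles make sense globally, and so does the holonomy group $\Hol\subset SU(m+1,1)$, up to the centre. We write $\Hol^0$ for the restricted holonomy group. The $\C^*$-bundle $\mathcal C=K\setminus0$ is locally identified with $V^1\setminus0$. Over $\mathcal C$, the bundle $V$, its connection and the tautological section $X$ are globally defined. By (T1), $\nabla X$ maps $T\mathcal C$ isomorphically onto $\{w\,|\,g(w,X)=0\}$.

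\begin{lem}\label{lem:complete}
Let $M$ be closed, $\theta$ a contact form and $s\geq0$ a smooth function. The Webster metric of $\theta/s$ is complete on $\{s>0\}$, and $\log s$ is Lipschitz for it. Its unit vectors have length $O(\sqrt s)$ in the Webster metric of $\theta$.
\end{lem}
\begin{proof}
The Levi metric of $\theta/s$ is $g_\theta/s$. Its Reeb field is
\begin{equation}\label{eq:reeb}
T_s=sT+c\,J\,{\rm grad}_Hs
\end{equation}
with a universal constant $c$. Since $s\geq0$, we have $|ds|\leq C\sqrt s$. This gives the last claim and bounds $d\log s$ on horizontal unit vectors. Moreover $T_s\log s=Ts$ is bounded. So $\log s$ is a proper Lipschitz function, which implies completeness.
\end{proof}

\begin{lem}\label{lem:extend}
Let $Z\subset M$ be a closed submanifold of codimension at least two. For any connection over $M$, parallel sections over $M\setminus Z$ extend to parallel sections over $M$. The holonomy algebras over $M$ and $M\setminus Z$ agree.
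\end{lem}
\begin{proof}
Nearby points of $M\setminus Z$ are joined by short paths missing $Z$, and paths in $M$ are $C^1$-limits of such paths. So a parallel section is Lipschitz in a local trivialization, and its continuous extension is parallel. The second claim follows in the same way from the Ambrose-Singer theorem.
\end{proof}

Finally, let $\B$ be the ball of negative lines in $\C^{m+1,1}$. By the results of Chen and Greenberg \cite[Sect. 4.4]{ChG}, a connected Lie subgroup $H\subset U(m+1,1)$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] $H$ fixes a point of $\B$.
\item[(b)] $H$ fixes no point of $\B$, but one or two points of $\partial\B$. (Three fixed points would have a fixed barycentre.)
\item[(c)] $H$ fixes no point of $\overline\B$. Then there is a unique minimal invariant totally geodesic subspace $\B'$. It is a complex ball of dimension $a\geq1$ or a real ball of dimension $a\geq2$, and $H$ induces on it the identity component of its isometry group.
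\end{enumerate}

\section{Twistor spinors on CR manifolds}\label{sec:spinors}
In this section we turn the twistor equation into a condition on the holonomy. We fix a type $r$ with $1\leq r\leq m-1$ and put $k=r+1$.\\

A {\it weight bundle} is a line bundle $\E$ glued from the local bundles $\E(k,0)$ by constants of modulus one. Every contact form equips it with a metric and a connection. A section $\varphi$ of $\Lambda^{r,0}H(M)^*\otimes\E$ is a {\it twistor spinor of type $r$} if
\begin{equation}\label{eq:twistor}
\nabla_\beta\varphi=\iota_\beta\psi,\qquad\nabla_{\bar\beta}\varphi=h_{\alpha\bar\beta}\theta^\alpha\wedge\chi
\end{equation}
for some forms $\psi$ and $\chi$ of degrees $r+1$ and $r-1$. Equivalently, the horizontal derivative of $\varphi$ has no component in the kernel of Clifford multiplication. This is the CR invariant twistor equation for ${\rm spin}^c$ structures \cite{L21}. If $r=\frac m2$, a spin structure on $H(M)$ gives the weight bundle $K^{-1/2}$. Then $\varphi$ is a section of $\Sigma_{\frac m2}(H(M))$, and \eqref{eq:twistor} is the twistor equation of \cite{L18,HL}.

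\begin{prop}\label{prop:normal}
The map $\Psi\mapsto\varphi=\Psi(X,\nabla X,\ldots,\nabla X)|_{H(M)}$ is a bijection from the parallel sections of $\Lambda^kV^*\otimes\E(-k,0)\otimes\E$ onto the twistor spinors of type $r$.
\end{prop}
\begin{proof}
The claim is local, so we may take $\E=\E(k,0)$. If $\Psi$ is parallel, (T3) gives \eqref{eq:twistor}, where $\psi$ and $\chi$ are the restrictions of $\Psi$ and $\Psi(Y,X,\cdot)$ to the span of the $W_\alpha$.

For the converse we use the BGG construction \cite{CSS,CD}. Let $\mathfrak g=\mathfrak{su}(m+1,1)$, let $P$ be the stabilizer of a null line, $\mathfrak p_+$ the nilradical of its Lie algebra, and $\partial^*$ the Kostant codifferential. Every $\varphi$ has a unique lift $\Psi$ with $\partial^*\nabla\Psi=0$. The first BGG operator sends $\varphi$ to the class of $\nabla\Psi$ modulo ${\rm im}\,\partial^*$, and $\partial^*d^\nabla$ is injective on sections of ${\rm im}\,\partial^*$. Since $2\leq k\leq m$, the highest weight of $\Lambda^kV^*$ vanishes at both crossed nodes. By Kostant's theorem the first BGG operator then has order one and takes values in the two Cartan products of $H(M)^*\otimes\C$ with $\Lambda^{r,0}H(M)^*\otimes\E$. These form the kernel of Clifford multiplication. Hence a twistor spinor has $\nabla\Psi\in{\rm im}\,\partial^*$. As $d^\nabla\nabla\Psi=\kappa\cdot\Psi$, it remains to show that $\partial^*(\kappa\cdot\Psi)=0$.

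The elements $\kappa'\in\ker\partial^*\subset\Lambda^2\mathfrak p_+\otimes\mathfrak g$ with $\partial^*(\kappa'\cdot\Psi')=0$ for all $k$-forms $\Psi'$ constitute a $P$-submodule. A theorem of \v Cap \cite[Sect. 3.2]{Cap1} says that the curvature of a torsion-free normal parabolic geometry lies in a $P$-submodule of $\ker\partial^*$ as soon as its harmonic part does. Here the harmonic part is the Chern tensor $S_{\alpha\bar\beta\gamma\bar\delta}$, which is trace-free and symmetric in $\alpha,\gamma$ and in $\bar\beta,\bar\delta$.

Write $\epsilon$ and $\iota$ for exterior and interior multiplication. Up to sign, $S_{\alpha\bar\beta}$ acts on forms by $S_{\alpha\bar\beta\gamma\bar\delta}\epsilon^\gamma\iota^{\bar\delta}$. The covectors $\theta^\alpha$ and $\theta^{\bar\beta}$, viewed in $\mathfrak p_+\otimes\C$, act by $\epsilon^\alpha\iota_X$ and $\epsilon^Y\iota^{\bar\beta}$. So the components of $\partial^*(S\cdot\Psi')$ are multiples of
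$$S_{\alpha\bar\beta\gamma\bar\delta}\,\epsilon^\alpha\iota_X\epsilon^\gamma\iota^{\bar\delta}\Psi',\qquad S_{\alpha\bar\beta\gamma\bar\delta}\,\epsilon^Y\iota^{\bar\beta}\epsilon^\gamma\iota^{\bar\delta}\Psi',\qquad h^{\alpha\bar\beta}S_{\alpha\bar\beta}\cdot\Psi'.$$
All three vanish by the symmetries of $S$.
\end{proof}

Thus a twistor spinor gives a $k$-form which $\Hol$ preserves up to scalars of modulus one. The next lemma describes the possible stabilizers.

\begin{lem}\label{lem:stab}
Let $\Psi\neq0$ be a $k$-form on $V=\C^{m+1,1}$ and $\mathcal H\subset U(V)$ its stabilizer. One of the following holds.
\begin{enumerate}
\item $\mathcal H$ preserves a null line and acts on it by scalars of modulus one.
\item $\mathcal H$ preserves an orthogonal splitting $V=V_1\oplus V_2$ with signatures $(a,1)$ and $(b,0)$, where $a\geq0$ and $b\geq2$. Moreover $\Psi=\Psi_0+\Omega_1\wedge\Psi_1$, where $\Omega_1$ is a complex volume form of $V_1$ and $\Psi_0,\Psi_1$ are forms on $V_2$.
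\end{enumerate}
\end{lem}
\begin{proof}
The bound $b\geq2$ follows from the shape of $\Psi$, because $2\leq k\leq m$. The group $\mathcal H$ is real algebraic. We go through the possibilities for its identity component.

In case (a), $\mathcal H$ is compact and fixes a negative line $V_1$. This gives 2 with $a=0$.

In case (c), let $V_1$ be the complex span of $\B'$, which $\mathcal H$ preserves. By Levi's theorem, the Lie algebra $\mathfrak h$ contains a copy of $\mathfrak{su}(a,1)$ or $\mathfrak{so}(a,1)$ acting in the standard way on $V_1$. Being simple and non-compact, it acts trivially on $V_2=V_1^\perp$. Its invariants in $\Lambda V_1^*$ are spanned by $1$ and $\Omega_1$, so 2 holds.

In case (b) with two fixed null lines, let $V_1$ be their span. Some element of $\mathcal H$ translates along the geodesic joining them. It has no eigenvalue of modulus one on $V_1^*\otimes\Lambda^{k-1}V_2^*$, so 2 holds with $a=1$.

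Finally, suppose there is just one fixed null line $\N$, and that 1 fails. Then $\mathcal H$ contains a loxodromic element. By Jordan decomposition, $\mathfrak h$ contains the generator $D$ of the translations along a geodesic from $\N$ to some $\N'$. Since $\mathfrak h$ fixes $\N$, the eigenvalues of ${\rm ad}\,D$ on $\mathfrak h$ are non-negative, for a suitable sign of $D$. Suppose $E\in\mathfrak h$ is an eigenvector with positive eigenvalue. As $\mathfrak{su}(V)$ has real rank one, $E$ and a multiple of $D$ belong to an $\mathfrak{sl}_2$-triple, whose third member $E'$ moves $\N$. The form $\Psi$ is annihilated by $D$ and $E$, hence by $E'$. This contradicts $\mathfrak h\N\subset\N$. So $\mathfrak h$ commutes with $D$ and fixes $\N'$ too, again a contradiction.
\end{proof}

\section{CR manifolds with a parallel splitting}\label{sec:split}
We first describe the models. For $a\geq0$ and $b\geq1$, let $(L_1,\theta_1)$ and $(L_2,\theta_2)$ be complete, simply connected Sasakian manifolds with Reeb fields $\xi_1,\xi_2$, such that
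$$\dim L_1=2a+1,\quad R_{\alpha\bar\beta}=-(a+1)h_{\alpha\bar\beta};\qquad\dim L_2=2b-1,\quad R_{\alpha\bar\beta}=b\,h_{\alpha\bar\beta}.$$
A factor of dimension one is a line. The Ricci conditions say precisely that the cones $C(L_1)$ and $C(L_2)$, with metrics
$$-d\rho^2+\rho^2(g_{\theta_1}-\theta_1^2)\qquad\text{and}\qquad d\rho^2+\rho^2(g_{\theta_2}+\theta_2^2),$$
are Ricci-flat and (pseudo-)K\"ahler. Let $\Omega_1,\Omega_2$ be their parallel complex volume forms and $H_1\subset SU(a,1)$, $H_2\subset SU(b)$ their holonomy groups. For $b\geq2$, the manifold $L_2$ is compact and Einstein. By the theorems of Gallot and Berger (see \cite{Baer,BG}), there are three cases: $H_2$ is trivial and $L_2$ is the round sphere, or $H_2=SU(b)$, or $H_2=Sp(\frac b2)$ and $L_2$ is $3$-Sasakian.

\begin{defn}
Let $G\subset{\rm Aut}(L_1)\times{\rm Aut}(L_2)$ act freely and properly on $L_1\times L_2$, and let its identity component be the flow of $\xi_2-\xi_1$. The form $\theta_1+\theta_2$ descends to $(L_1\times L_2)/G$. It defines a Sasakian structure there, with $m=a+b-1$, whose transverse geometry is the product of those of the factors. The underlying CR manifold is a {\it product of type $(a,b)$}.

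A closed CR manifold $M$ is a {\it collapsed product of type $(a,b)$} if there is a non-empty closed submanifold $Z$ with two properties. First, $M\setminus Z$ is a product with trivial $H_2$. Second, near each point of $Z$, the pair $(M,Z)$ is CR equivalent to
\begin{equation}\label{eq:model}
\{(x,w)\in\C^a\times\C^b\,|\,|w|^2=u(x)\}\supset\{w=0\},
\end{equation}
where $u$ is smooth, $du\neq0$, and $-i\partial\bar\partial\log u$ is the K\"ahler-Einstein form $d\theta_1$ on $\{u>0\}$.
\end{defn}

The next lemma is the local splitting theorem of \cite{Arm,L05} in the form we need. It allows real subbundles.

\begin{lem}\label{lem:local}
Let $V=V_1\oplus V_2$ be a parallel $g$-orthogonal splitting into real subbundles. Write $X=X_1+X_2$ and $F=\{g(X_2,X_2)=1\}\subset\mathcal C$. With the metric $g(\nabla X,\nabla X)$, the hypersurface $F$ is locally a product $F_1\times F_2$. Moreover $(V_i,\nabla,X_i)$ is the pull-back from $F_i$ of the tangent bundle of the cone over $F_i$, with its Levi-Civita connection and Euler field. In particular, $\kappa|_{V_i}$ is pulled back from $F_i$.
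\end{lem}
\begin{proof}
On $F$ we have $g(X_1,X_1)=-1$. The map $\nabla X$ identifies $TF$ with $E_1\oplus E_2$, where $E_i$ is the $g$-orthogonal complement of $X_i$ in $V_i$. Project $\nabla$ to a connection $\nabla'$ on $E_1\oplus E_2$. It is metric, and it is torsion-free since $d^\nabla\nabla X=\kappa X=0$. So it is the Levi-Civita connection. It preserves $E_1$ and $E_2$, whence the local product. For $v=v_1+v_2$ and a section $w$ of $E_i$ we have
$$\nabla_vX_i=v_i,\qquad\nabla_vw=\nabla'_vw-\frac{g(v_i,w)}{g(X_i,X_i)}X_i .$$
These are the formulas for the connection of the cone.
\end{proof}

\begin{thm}\label{thm:split}
Let $M$ be closed. Then $V$ has a parallel orthogonal splitting into complex subbundles of signatures $(a,1)$ and $(b,0)$, $b\geq1$, if and only if $M$ is a product or a collapsed product of type $(a,b)$. In this case $(V,\nabla,X)$ pulls back on $L_1\times L_2$ to the tangent bundle of $C(L_1)\times C(L_2)$ with its connection and Euler field, and $\Hol^0=H_1\times H_2$.
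\end{thm}
\begin{proof}
Assume that the splitting exists and let $Z=\{X_2=0\}\subset M$. At a point of $Z$ we have $V_2\subset X^\perp$, so $\nabla X_2$ maps $H(M)$ onto $V_2$ by (T1). Hence $Z$ is empty or a closed submanifold of codimension $2b$, and $M_+=M\setminus Z$ is connected. The hypersurface $F$ of Lemma \ref{lem:local} is a circle bundle over $M_+$.

The cones over $F_1$ and $F_2$ are (pseudo-)K\"ahler, since the $V_i$ are complex. So the $F_i$ are Sasakian, with $\theta_i={\rm Im}\la\nabla X_i,X_i\ra$, $\xi_1=-iX_1$ and $\xi_2=iX_2$. The Ricci forms of the two cones are pulled back from different factors, and their sum vanishes because ${\rm tr}_\C\kappa=0$. Thus both cones are Ricci-flat. The circle action is generated by $iX=\xi_2-\xi_1$. By (T1), $\theta=\theta_1+\theta_2$ is a contact form on $M_+$, and the CR structure of $M_+$ is the one induced by the factors.

Fix a contact form $\hat\theta$ on $M$ and put $s=\la X_2,X_2\ra$, where $X$ is normalized by $\theta_X=\hat\theta$. Then $s$ is smooth on $M$ and $\theta=\hat\theta/s$. The Riemannian metric $\sum_i(g_{\theta_i}+\theta_i^2)$ on $F$ is locally a product. It makes $F$ a Riemannian submersion with compact fibres over $(M_+,g_\theta+\frac12\theta^2)$, so it is complete by Lemma \ref{lem:complete}. By de Rham's theorem, the universal cover of $F$ is a product $L_1\times L_2$ as above. Let $G$ be the group of all lifts of the circle action. Then $M_+=(L_1\times L_2)/G$, and Lemma \ref{lem:extend} gives $\Hol^0=H_1\times H_2$.

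Suppose now that $Z\neq\emptyset$. We claim that $H_2$ is trivial, which is clear for $b=1$. The form $\kappa|_{V_2}$ is smooth on $M$ and takes values in the skew-Hermitian endomorphisms of a positive definite bundle. By Lemma \ref{lem:complete}, its norm on $L_1\times L_2$ is $O(s)$. By Lemma \ref{lem:local}, this norm depends only on the point of $L_2$. Choose $(x_j,y_j)$ with $s(x_j,y_j)\to0$. Since $L_2$ is compact and $\log s$ is Lipschitz, $s(x_j,y)\to0$ for every $y\in L_2$. Hence $\kappa|_{V_2}=0$.

It remains to derive \eqref{eq:model} near $z\in Z$. There, every $Q\in\mathfrak u(b)$ defines a parallel endomorphism of $V$ which is zero on $V_1$. The vector field $\xi_Q$ given by $\nabla_{\xi_Q}X=QX$ vanishes on $Z$ and is tangent to $L_2$ elsewhere. So $\iota_{\xi_Q}\kappa=0$, and $Q$ is an infinitesimal automorphism of the Cartan geometry \cite{Cap2}. In normal coordinates at $z$ these fields are linear. They generate an action of $U(b)$ by CR automorphisms, which is standard on $V_2\subset H_z(M)$ and trivial on $T_zZ$.

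By \cite{BdM}, a neighbourhood of $z$ embeds as a hypersurface in $\C^a\times\C^b$. We arrange that the differential at $z$ is equivariant, and average the embedding over $U(b)$. This yields an equivariant CR embedding, whose image is an invariant graph
$${\rm Im}\,x_a=\Phi(x_1,\ldots,x_{a-1},{\rm Re}\,x_a,w).$$
By Whitney's theorem on even functions, $\Phi$ depends smoothly on $|w|^2$. The derivative with respect to $|w|^2$ is non-zero by strict pseudoconvexity, so we can solve for $|w|^2$ and obtain \eqref{eq:model}. The field $\xi_2$ generates $w\mapsto e^{it}w$ and $\theta(\xi_2)=1$. Therefore $\theta={\rm Im}\,\partial(\log|w|^2-\log u)$, and
$$d\theta=i\partial\bar\partial\log|w|^2-i\partial\bar\partial\log u .$$
The $U(b)$-orbits are the leaves tangent to $L_2$, so the second term is $d\theta_1$.

Conversely, consider a product with $\theta=\theta_1+\theta_2$. Then $A=0$ and
\begin{equation}\label{eq:scal}
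R=b(b-1)-a(a+1)=(m+1)(b-a-1).
\end{equation}
Hence $P=-\frac12h$ on the first transverse factor and $P=\frac12h$ on the second. Let $V_1$ be spanned by $Y-\frac12X$ and the $W_\alpha$ of the first factor, and $V_2$ by $Y+\frac12X$ and the remaining $W_\alpha$. By (T3), these orthogonal subbundles are parallel, and $\la X_2,X_2\ra=1$. On $F$ and on $L_1\times L_2$, the forms $\theta_2-\theta_1$ are connection forms over $M$ with the same curvature. Since $L_1\times L_2$ is simply connected, it maps to $F$ over $M$ preserving these forms, and this map is the universal covering. For a collapsed product, the projection onto $V_2$ extends across $Z$ by Lemma \ref{lem:extend}.
\end{proof}

\section{CR manifolds with a parallel null line}\label{sec:null}
If $\theta$ is Calabi-Yau, then $Y$ spans a parallel null line by (T3). We show that on closed manifolds there are no other non-spherical examples. In the proof, the construction of $\ell$ is a device used for conformal foliations \cite{Tar}. The final step is a gradient estimate in the manner of \cite{Col}, applied with a dimension that is too large by two. For the Riemannian counterpart, where cones do occur, see \cite{Gau}.

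\begin{thm}\label{thm:null}
Let $M$ be closed and $\N\subset V$ a parallel null line. Then $M$ has a Calabi-Yau contact form or is spherical. If $\Hol$ acts on $\N$ by scalars of modulus one, then $M$ has a Calabi-Yau contact form or is the standard sphere.
\end{thm}
\begin{proof}
Orthogonal null lines coincide. So $\la X,\N\ra=0$ exactly on $Z=\{V^1=\N\}$, and this set is finite by (T1). Since $\la\kappa\N,X\ra=-\la\N,\kappa X\ra=0$, the bundle $\N$ is flat. Let $n$ be a local parallel section. Outside $Z$, define $X_0$ by $\la X_0,n\ra=1$ and put $\theta_0=\theta_{X_0}$. This contact form is determined up to a constant factor.

Write $n=\sigma Y+\tau^\alpha W_\alpha+\mu X$ with respect to $\theta_0$, so that $|\sigma|=1$. By (T3), $\nabla_\beta\sigma=0$ and $\nabla_{\bar\beta}\sigma=\tau_{\bar\beta}$, hence $\tau=0$. The $W$-components of $\nabla n=0$ then give $A=0$ and $\sigma P=-\mu h$. So $\mu/\sigma$ is real. It is also imaginary because $n$ is null, and therefore $P=0$. Thus $\theta_0$ is Calabi-Yau.

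The transverse curvature ${\rm Rm}$ of $\theta_0$ is then the Chern tensor. It is invariant under the Reeb field $T_0$. Ricci-flat metrics are real analytic, so $M$ is spherical as soon as ${\rm Rm}$ vanishes to infinite order at one point of $M\setminus Z$.\\

{\it The case $Z\neq\emptyset$.} For $v\in H(M)$, the vectors $\nabla_vX_0$ fill out $\{X_0,n\}^\perp$. By (T1) they are orthogonal to $\nabla_{T_0}X_0$. Together with $\la\nabla X_0,n\ra=0$ and $\theta_0(T_0)=1$, this shows $\nabla_{T_0}X_0=in$.

Near $p\in Z$, choose a nowhere vanishing section $X$ of $V^1$ and a section $n'$ of $V$ with $\la X,n'\ra=1$. The function $\zeta=\la X,n\ra$ vanishes only at $p$, and $\theta_0=\theta_X/|\zeta|^2$. The horizontal derivative of $\zeta$ vanishes at $p$, so $T_0=o(|\zeta|)$ by \eqref{eq:reeb}. As $1/\zeta=\la X_0,n'\ra$, we obtain
$$T_0(1/\zeta)=i\la n,n'\ra+\la X_0,\nabla_{T_0}n'\ra=c+o(1)$$
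as we approach $p$, with $c\neq0$. So on every Reeb orbit starting near $p$, the function $1/\zeta$ tends to infinity in one time direction, and the orbit converges to $p$. The norm $|{\rm Rm}|=O(|\zeta|^2)$ is constant on the orbit. Hence ${\rm Rm}=0$ near $p$, and $M$ is spherical.

If $\Hol$ acts on $\N$ by scalars of modulus one, then $\theta_0$ is globally defined on $M\setminus Z$, and it is complete by Lemma \ref{lem:complete}. The universal cover $\widetilde M$ with the preimage of $Z$ removed is then a complete, simply connected, transversally flat Sasakian manifold. It is therefore the Heisenberg group \cite{Tanno}, which has one end. So exactly one point was removed. Thus $M$ is simply connected, closed and spherical, that is, the standard sphere.\\

{\it The case $Z=\emptyset$.} Now $\theta_0$ is defined on $\widetilde M$, and $\gamma^*\theta_0=c(\gamma)^2\theta_0$ for a homomorphism $c:\pi_1(M)\to\R_+$. If $c$ is trivial, in particular under the additional hypothesis, $\theta_0$ descends to $M$. We assume that $c$ is non-trivial and $M$ is not spherical, and derive a contradiction. A function $f$ on $\widetilde M$ has {\it weight} $w$ if $\gamma^*f=c(\gamma)^wf$. It is {\it basic} if $T_0f=0$.

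At each point some transverse derivative $\nabla^j{\rm Rm}$ is non-zero, and finitely many $j\leq j_0$ suffice since $M$ is compact. Let $q$ be a common multiple of $2,\ldots,j_0+2$ and define
$$\ell^{-2q}=\sum_{j\leq j_0}|\nabla^j{\rm Rm}|^{2q/(j+2)}.$$
Then $\ell$ is smooth, positive, basic and of weight one. The field $\ell^2T_0$ descends to $M$, and $\ell$ is constant on its orbits. So $T_0$ has a complete flow $\phi_t$.

Let $\Delta$ be the trace of the horizontal Hessian of $\theta_0$ and ${\rm vol}=\theta_0\wedge d\theta_0^m$. The diffusion operator $\ell^2\Delta$ descends to $M$ and has an invariant probability measure. We write this measure as $v\,\ell^{-2}{\rm vol}$. Then $v$ has weight $-2m$ and $\Delta v=0$. By the theorems of H\"ormander and Bony, $v$ is smooth and positive.

Since $v\leq C\ell^{-2m}$, the harmonic functions $v\circ\phi_t$ are locally uniformly bounded. So $\bar v=\sup_tv\circ\phi_t$ is continuous, and $\Delta\bar v\geq0$ as a distribution. It is invariant under $\phi_t$. It has weight $-2m$, because the deck transformations only reparametrize the flow. For this weight, $(\Delta\bar v)\,{\rm vol}$ is an exact current on $M$, so its total mass is zero. Hence $\bar v$ is a smooth, positive, basic harmonic function.

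Put $f=\bar v^{-1/(2m)}$. This basic function has weight one and satisfies
$$\Delta f=(2m+1)\,|df|^2/f .$$
The function $|df|^2$ descends to $M$. Its maximum is positive, since $f$ is not constant. We compute at a maximum point, on the local leaf space, which is Ricci-flat of real dimension $2m$. There the gradient of $f$ lies in the kernel of ${\rm Hess}\,f$, so $|{\rm Hess}\,f|^2\geq(\Delta f)^2/(2m-1)$. Bochner's formula gives
$$0\geq\tfrac12\Delta|df|^2=|{\rm Hess}\,f|^2-(2m+1)\frac{|df|^4}{f^2}\geq\frac{2(2m+1)}{2m-1}\,\frac{|df|^4}{f^2}>0,$$
which is absurd.
\end{proof}

\section{Classification}\label{sec:class}
We can now prove the main results, beginning with the holonomy.

\begin{thm}\label{thm:holonomy}
Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2m+1\geq5$. Then $\Hol^0\neq SU(m+1,1)$ if and only if one of the following holds.
\begin{enumerate}
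\item $M$ is spherical.
\item $M$ has a Calabi-Yau contact form.
\item $M$ is a product or a collapsed product of some type $(a,b)$, and $\Hol^0=H_1\times H_2$ with
$$H_1\in\{1,\,SU(a,1)\},\qquad H_2\in\{1,\,SU(b),\,Sp(\tfrac b2)\}.$$
In the collapsed case $H_2=1$.
\end{enumerate}
\end{thm}
\begin{proof}
In each of the three cases $\Hol^0$ is reducible. Conversely, assume that $\Hol^0$ is neither trivial nor $SU(m+1,1)$. We apply the trichotomy of Section \ref{sec:review} to $\Hol^0$, which is normal in $\Hol$.

In case (a), $\Hol^0$ has a unique common eigenspace $V_1$ containing negative vectors. It is proper and $\Hol$-invariant, so Theorem \ref{thm:split} applies. The connected group $H_1\subset SU(a,1)$ acts by scalars and is therefore trivial.

In case (b) with one fixed null line, this line is parallel, and Theorem \ref{thm:null} gives 2. Two fixed null lines would span a parallel subbundle $V_1$ with $a=1$. But for $a=1$ the transverse metric of $L_1$ has constant curvature and $C(L_1)$ is flat. Then $\Hol^0$ would fix a point of $\B$, which is excluded in case (b).

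In case (c), the complex span $V_1$ of $\B'$ is parallel. The group $\Hol^0$ acts on it with determinant one, by Theorem \ref{thm:split} if $V_1\neq V$. If $\B'$ is complex, this action is $SU(a,1)$. Then $V_1\neq V$ and we obtain 3.

Suppose finally that $\B'$ is real. Then $V_1$ has local parallel real forms $V_\R$. Consider the real splitting $V=V_\R\oplus V'$ with $V'=iV_\R\oplus V_1^\perp$, and let $x$ be the $V_\R$-component of $X$. If $g(x,x)$ vanished on an open subset of $\mathcal C$, differentiation would give $x\in\R X$ there. Then $X$, and with it the image of $\nabla X$, would lie in $V_\R$ or in $V'$. This is impossible, since that image has real codimension one. So Lemma \ref{lem:local} applies over a dense open set. If $v,w$ are tangent to the factor belonging to $V_\R$, then $\kappa(v,w)$ vanishes on $V'\supset iV_\R$. By complex linearity it vanishes on $V_\R$. As $\kappa|_{V_\R}$ is pulled back from that factor, we get $\kappa|_{V_1}=0$. So $\Hol^0$ acts trivially on $V_1$, contrary to (c).
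\end{proof}

Before treating twistor spinors, we make Proposition \ref{prop:normal} explicit on a product. The group $G$ acts on $\Omega_1\wedge\Omega_2$ by a unitary character $\delta$, which equals $e^{i(m+2)t}$ along the flow of $\xi_2-\xi_1$. The sections of $K^{-1}$ are the $\delta$-equivariant functions on $L_1\times L_2$. Weight bundles correspond in the same way to the unitary characters $\varepsilon$ of $G$ which equal $e^{ikt}$ along the flow. For $r=\frac m2$, spin structures correspond to those with $\varepsilon^2=\delta$. By Theorem \ref{thm:split}, the twistor spinors are given by the parallel $(k,0)$-forms $\Psi$ on $C(L_1)\times C(L_2)$ with
\begin{equation}\label{eq:char}
\gamma^*\Psi=\varepsilon(\gamma)\Psi\qquad\text{for all }\gamma\in G .
\end{equation}
The same holds on a collapsed product with $b\geq2$. Indeed $Z$ then has codimension at least four, so weight bundles extend across $Z$, and parallel sections do by Lemma \ref{lem:extend}.

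\begin{thm}\label{thm:twistor}
Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2m+1$, let $1\leq r\leq m-1$ and $k=r+1$. Then $M$ carries a non-zero twistor spinor of type $r$, for some weight bundle, if and only if one of the following holds.
\begin{enumerate}
\item $M$ has a Calabi-Yau contact form and a non-zero section of some bundle $\Lambda^{r,0}H(M)^*\otimes\E$ which is parallel along $H(M)$.
\item $M$ is a product of type $(a,b)$ with $b=k$ or $a=k-1$. The factors are arbitrary.
\item $M$ is a product with $H_2=Sp(\frac b2)$, and $k$ or $k-a-1$ is an even number in $[0,b]$.
\item $M$ is a product or a collapsed product with $L_2=S^{2b-1}$, $b\geq2$, and $G$ preserves a line in $\Lambda^k\C^b$ or in $\Lambda^{k-a-1}\C^b$.
\end{enumerate}
Each twistor spinor is either parallel as in 1, or comes from a form
\begin{equation}\label{eq:shape}
\Psi=\Psi_0+\Omega_1\wedge\Psi_1
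\end{equation}
for a presentation of $M$ as in 2, 3 or 4, with parallel forms $\Psi_0,\Psi_1$ on $C(L_2)$.
\end{thm}
\begin{proof}
Let $\varphi\neq0$ be a twistor spinor and $\Psi$ the parallel form of Proposition \ref{prop:normal}. Then $\Hol\subset U(1)\cdot\mathcal H$, with $\mathcal H$ as in Lemma \ref{lem:stab}.

Assume the first alternative of that lemma. By Theorem \ref{thm:null}, $M$ is the sphere or has a Calabi-Yau contact form. The sphere is a product of type $(0,m+1)$ and falls under 4. In the other case, let $\eta$ be the restriction of $\Psi(Y,\cdot)$ to the span of the $W_\alpha$. In a unitary frame, (T3) adds to \eqref{eq:twistor} the equations
$$\nabla_\beta\psi=0,\quad\nabla_{\bar\beta}\psi=-\theta^\beta\wedge\eta,\quad\nabla_\beta\chi=\iota_\beta\eta,\quad\nabla_{\bar\beta}\chi=0,\quad\nabla_\beta\eta=\nabla_{\bar\beta}\eta=0 .$$
The divergence $\sum_\beta\nabla_{\bar\beta}\la\psi,\theta^\beta\wedge\eta\ra$ equals $-(m-r)|\eta|^2$, so $\eta=0$ by integration. Next,
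$$\sum_\beta\nabla_\beta\la\varphi,\iota_\beta\psi\ra=k|\psi|^2,\qquad\sum_\beta\nabla_{\bar\beta}\la\varphi,\theta^\beta\wedge\chi\ra=(m-r+1)|\chi|^2 .$$
Integrating again gives $\psi=\chi=0$, which is 1.

In the second alternative, Theorem \ref{thm:split} shows that $M$ is a possibly collapsed product with $b\geq2$, and $\Psi$ has the shape \eqref{eq:shape}. Both summands satisfy \eqref{eq:char}. So $G$ preserves a line of parallel $(j,0)$-forms on $C(L_2)$, where $j=k$ or $j=k-a-1$. If $H_2=SU(b)$, then $j\in\{0,b\}$, which is 2. If $H_2=Sp(\frac b2)$, the parallel forms of type $(j,0)$ are the multiples of powers of the symplectic form, which is 3. If $H_2$ is trivial we get 4.

Conversely, a spinor as in 1 solves \eqref{eq:twistor}. In cases 2, 3 and 4 there is a $G$-invariant line of parallel $(j,0)$-forms on $C(L_2)$ with $j=k$ or $j=k-a-1$. A generator, multiplied by $\Omega_1$ in the latter case, satisfies \eqref{eq:char} for some unitary character.
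\end{proof}

We turn to the eigenvalue estimate. By \cite[Thm. 4.1, Prop. 4.3]{HL}, equality in \eqref{eq:estimate} with $\Scal>0$ implies that $\Scal$ is constant and that the eigenspinor is a twistor spinor. Moreover, every twistor spinor in $\Sigma_{\frac m2}(H(M))$ satisfies
\begin{equation}\label{eq:D2}
D_\theta^2\varphi=\frac{m+2}{4(m+1)}\Scal\varphi .
\end{equation}

\begin{cor}\label{cor:limit}
Let $m$ be even and $k=\frac m2+1$. Let $M$ be closed, with a spin structure on $H(M)$ and a contact form with $\Scal>0$. Equality is attained in \eqref{eq:estimate} if and only if the following conditions hold.
\begin{enumerate}
\item $\Scal$ is constant.
\item $M$ is a product with $b>k$ or a collapsed product with $b\geq k$.
\item $C(L_2)$ has a parallel $(k,0)$-form $\Psi_0\neq0$ satisfying \eqref{eq:char} for the character of the spin structure.
\end{enumerate}
In particular, $L_2$ is a round sphere, or $m\equiv2\bmod4$ and $L_2$ is $3$-Sasakian. Every closed CR spin manifold satisfying 2 and 3 has a contact form for which equality is attained.
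\end{cor}
\begin{proof}
The conditions are sufficient by \eqref{eq:D2}. Assume equality. The CR Yamabe constant is positive, so there is no scalar-flat contact form, and case 1 of Theorem \ref{thm:twistor} does not occur. As $a+b=2k-1$, the forms in \eqref{eq:shape} have degrees $k$ and $b-k$. Hence $b\geq k$. If $\Psi_1\neq0$, contracting its metric dual into $\Omega_2$ gives a parallel $(k,0)$-form with character $\delta/\varepsilon=\varepsilon$. This proves 3. A product with $b=k$ is scalar-flat by \eqref{eq:scal}, which proves 2. For $b>k$, a parallel $(k,0)$-form requires $H_2=1$, or $H_2=Sp(\frac b2)$ and $k$ even.

For the last claim, it suffices by the solution of the CR Yamabe problem \cite{JL,GY} to show that the Yamabe constant is positive. For products this follows from \eqref{eq:scal}. On a collapsed product, the spinor of $\Psi_0$ vanishes along $Z$, because $X\in V_1$ there. If some contact form had $\Scal\leq0$, integration of \eqref{eq:D2} would give $D_\theta\varphi=0$. Then $\varphi$ would be parallel along $H(M)$ and would have no zeros.
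\end{proof}

For the components $\Sigma_r(H(M))$ with $0<r<m$ and $r\neq\frac m2$, it is shown in \cite[Thms. 4.1, 5.1]{HL} that the limiting manifolds of the estimate proved there are, up to scale, Einstein-Sasaki and carry a twistor spinor in $\Sigma_r(H(M))$. We can identify them as well.

\begin{cor}\label{cor:other}
A closed Einstein-Sasaki spin manifold with a non-zero twistor spinor in $\Sigma_r(H(M))$ in the sense of \cite{HL}, where $0<r<m$, is covered by a round sphere or a $3$-Sasakian manifold.
\end{cor}
\begin{proof}
The curvature of $K$ is a constant multiple of $d\theta$. So the connection of any real power of $K$ agrees along $H(M)$ with a flat unitary connection. The twistor equation involves only horizontal derivatives, so we may regard $K^{-1/2}$ as a weight bundle for any type. Thus the spinor is a twistor spinor of type $m-r$ in our sense. The manifold is a product of type $(0,m+1)$, and Proposition \ref{prop:normal} yields a parallel $(j,0)$-form on $C(L_2)$ with $j\in\{m-r,m-r+1\}$. Since $0<j<m+1$, we have $H_2\neq SU(m+1)$.
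\end{proof}

\begin{rk}
{\it In particular, the construction over a K\"ahler-Einstein base in \cite[Sect. 7.1]{HL} can give twistor spinors with $0<r<m$ only if the base is a projective space or a twistor space. The example in \cite[Sect. 7.2]{HL} is case 2 of Theorem \ref{thm:twistor} with $b=a+1$. In dimension five, only the types $(0,3)$ and $(1,2)$ occur in that theorem, with flat cones. So a closed CR five-manifold with a twistor spinor is spherical or Calabi-Yau.}
\end{rk}

\section{Examples}\label{sec:examples}
We construct limiting manifolds of both kinds allowed by Corollary \ref{cor:limit}. In this section $m=a+b-1$ is even and $k=\frac m2+1$.

\subsection{Bundles over closed K\"ahler-Einstein manifolds}
Let $N$ be a closed K\"ahler-Einstein manifold of complex dimension $a$ with negative curvature, and assume $K_N=\mathcal L^{a+1}$. A smooth hypersurface of degree $2a+3$ in $\C P^{a+1}$ will do. The unit circle bundle $\mathcal P$ of $\mathcal L^{-1}$ is covered by a factor $L_1$, and $\Omega_1$ descends to its cone. Let $b>a+1$, and let $L_2$ be the round sphere $S^{2b-1}$ or, if $b$ and $k$ are even, any simply connected compact $3$-Sasakian manifold of this dimension. Both Reeb flows are $2\pi$-periodic, and
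$$M=(\mathcal P\times L_2)/S^1$$
is a closed product. The character which is trivial on $\pi_1(\mathcal P)$ and equals $e^{ikt}$ along the flow defines a spin structure. Every parallel $(k,0)$-form on $C(L_2)$ satisfies \eqref{eq:char} for it. By \eqref{eq:scal}, $\Scal=8(m+1)(b-k)$, so the lowest eigenvalue in \eqref{eq:estimate} is $4k(b-k)$. Taking $a=2$ and the hypersurface above, we obtain simply connected, non-spherical limiting manifolds for every even $m\geq6$.

\subsection{Collapsed products}
Now let $N$ be the interior of a compact complex manifold with strictly pseudoconvex boundary, again with $K_N=\mathcal L^{a+1}$, and give it a complete K\"ahler-Einstein metric. In local coordinates, write its volume form as $u^{-(a+1)}$ times the Euclidean one. Suppose that $u$ is a defining function which is smooth up to the boundary. Then the closure of the unit sphere bundle of $\mathcal L^{-1}\otimes\C^b$ is locally given by \eqref{eq:model}, so it is a collapsed product with $Z=\partial N$. For $b\geq a+1$, every constant $(k,0)$-form on $\C^b$ gives a twistor spinor, and Corollary \ref{cor:limit} applies.

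If $N$ is a hyperbolic annulus and $b=m$, we obtain the Hopf manifold $S^1\times S^{2m}$, the quotient of the punctured Heisenberg group by a dilation. Its first Betti number is odd, so it has no torsion-free contact form. Yet each of its contact forms of constant Webster scalar curvature attains equality in \eqref{eq:estimate}. For the abundance of such forms, see \cite{CT}.

Non-spherical examples come from disc bundles over closed K\"ahler-Einstein manifolds of negative curvature, for which $u$ is smooth up to the boundary by \cite{EXX}. For instance, let $a\geq3$ and take the disc bundle of $\mathcal O(-1)$ over a smooth hypersurface of degree $3a+2$ in $\C P^a$. Its canonical bundle is the $(a+1)$-th power of the pull-back of $\mathcal O(2)$. It is simply connected and contains a compact hypersurface, so it is not complex hyperbolic. Hence $H_1$ is non-trivial and the resulting limiting manifolds are not spherical.

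\begin{thebibliography}{99}
\bibitem{ADL} J. Alt, A. J. Di Scala, T. Leistner, \emph{Conformal holonomy, symmetric spaces, and skew symmetric torsion}, Diff. Geom. Appl. \textbf{33} (2014), 4--43.
\bibitem{Arm} S. Armstrong, \emph{Definite signature conformal holonomy: a complete classification}, J. Geom. Phys. \textbf{57} (2007), 2024--2048.
\bibitem{AL} S. Armstrong, F. Leitner, \emph{Decomposable conformal holonomy in Riemannian signature}, Math. Nachr. \textbf{285} (2012), 150--163.
\bibitem{Baer} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509--521.
\bibitem{Baum} H. Baum, \emph{Lorentzian twistor spinors and CR-geometry}, Diff. Geom. Appl. \textbf{11} (1999), 69--96.
\bibitem{BFGK} H. Baum, Th. Friedrich, R. Grunewald, I. Kath, \emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.
\bibitem{BdM} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy-Riemann induites formelles}, S\'em. Goulaouic-Lions-Schwartz 1974--1975, Exp. 9.
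\bibitem{BG} C. P. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford Univ. Press, 2008.
\bibitem{CD} D. Calderbank, T. Diemer, \emph{Differential invariants and curved Bernstein-Gelfand-Gelfand sequences}, J. reine angew. Math. \textbf{537} (2001), 67--103.
\bibitem{Cap1} A. \v Cap, \emph{Correspondence spaces and twistor spaces for parabolic geometries}, J. reine angew. Math. \textbf{582} (2005), 143--172.
\bibitem{Cap2} A. \v Cap, \emph{Infinitesimal automorphisms and deformations of parabolic geometries}, J. Eur. Math. Soc. \textbf{10} (2008), 415--437.
\bibitem{CG} A. \v Cap, A. R. Gover, \emph{CR-tractors and the Fefferman space}, Indiana Univ. Math. J. \textbf{57} (2008), 2519--2570.
\bibitem{CGH} A. \v Cap, A. R. Gover, M. Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035--1070.
\bibitem{CS} A. \v Cap, J. Slov\'ak, \emph{Parabolic geometries I}, Amer. Math. Soc., 2009.
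\bibitem{CSS} A. \v Cap, J. Slov\'ak, V. Sou\v cek, \emph{Bernstein-Gelfand-Gelfand sequences}, Ann. of Math. \textbf{154} (2001), 97--113.
\bibitem{CT} J. S. Case, Y. Takeuchi, \emph{Non-homothetic complete periodic contact forms with constant Tanaka-Webster scalar curvature}, arXiv:2602.03241.
\bibitem{ChG} S. S. Chen, L. Greenberg, \emph{Hyperbolic spaces}, in: Contributions to analysis, Academic Press, 1974, 49--87.
\bibitem{Col} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications I}, Acta Math. \textbf{209} (2012), 229--263.
\bibitem{DL} A. J. Di Scala, T. Leistner, \emph{Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$}, Israel J. Math. \textbf{182} (2011), 103--121.
\bibitem{EXX} P. Ebenfelt, M. Xiao, H. Xu, \emph{K\"ahler-Einstein metrics and obstruction flatness of circle bundles}, J. Math. Pures Appl. \textbf{177} (2023), 368--414.
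\bibitem{GY} N. Gamara, R. Yacoub, \emph{CR Yamabe conjecture -- the conformally flat case}, Pacific J. Math. \textbf{201} (2001), 121--175.
\bibitem{Gau} P. Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. reine angew. Math. \textbf{469} (1995), 1--50.
\bibitem{GG} A. R. Gover, C. R. Graham, \emph{CR invariant powers of the sub-Laplacian}, J. reine angew. Math. \textbf{583} (2005), 1--27.
\bibitem{HL} G. Habib, F. Leitner, \emph{Eigenvalue estimates of the Kohn-Dirac operator on CR manifolds}, arXiv:2503.22450.
\bibitem{JL} D. Jerison, J. M. Lee, \emph{Intrinsic CR normal coordinates and the CR Yamabe problem}, J. Diff. Geom. \textbf{29} (1989), 303--343.
\bibitem{L05} F. Leitner, \emph{Conformal Killing forms with normalisation condition}, Rend. Circ. Mat. Palermo Suppl. \textbf{75} (2005), 279--292.
\bibitem{L07} F. Leitner, \emph{On transversally symmetric pseudo-Einstein and Fefferman-Einstein spaces}, Math. Z. \textbf{256} (2007), 443--459.
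\bibitem{L18} F. Leitner, \emph{The first eigenvalue of the Kohn-Dirac operator on CR manifolds}, Diff. Geom. Appl. \textbf{61} (2018), 97--132.
\bibitem{L21} F. Leitner, \emph{Invariant Dirac operators, harmonic spinors, and vanishing theorems in CR geometry}, SIGMA \textbf{17} (2021), 011.
\bibitem{Mor1} A. Moroianu, \emph{La premi\`ere valeur propre de l'op\'erateur de Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes}, Comm. Math. Phys. \textbf{169} (1995), 373--384.
\bibitem{Mor2} A. Moroianu, \emph{K\"ahler manifolds with small eigenvalues of the Dirac operator and a conjecture of Lichnerowicz}, Ann. Inst. Fourier \textbf{49} (1999), 1637--1659.
\bibitem{Pilca} M. Pilca, \emph{K\"ahlerian twistor spinors}, Math. Z. \textbf{268} (2011), 223--255.
\bibitem{Tanno} S. Tanno, \emph{Sasakian manifolds with constant $\phi$-holomorphic sectional curvature}, T\^ohoku Math. J. \textbf{21} (1969), 501--507.
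\bibitem{Tar} C. Tarquini, \emph{Feuilletages conformes}, Ann. Inst. Fourier \textbf{54} (2004), 453--480.
\end{thebibliography}
\end{document}
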